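\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{A short proof of the local Courant theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_k$ be the $k$-th Laplace eigenfunction on a closed $n$-dimensional manifold with a $C^1$ metric. Chanillo, Logunov, Malinnikova and Mangoubi showed that at most $C\Vol(B)\,k+Ck^{(n-1)/n}$ nodal domains of $u_k$ meet a ball $B$. We give a short proof of their theorem and of the accompanying volume bound. We integrate a small negative power of $|u_k|$: the integral over the ball is bounded, and every nodal domain of small volume contributes a definite amount to it. The Remez type inequality, which the original proof quotes, is proved along the way.
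\end{abstract}
\maketitle

\section{Introduction}
Let $(M^n,g)$ be a closed connected Riemannian manifold with a metric of class $C^1$. List the eigenvalues of $-\Delta_g$ with multiplicity as
$$0=\lambda_1<\lambda_2\le\lambda_3\le\dots,$$
and let $u_k$ be any real eigenfunction for $\lambda_k$. Write $Z_u$ for the zero set of a function $u$. By Courant's theorem, $M\setminus Z_{u_k}$ has at most $k$ components. This note gives a new proof of the following local counterpart, due to Chanillo, Logunov, Malinnikova and Mangoubi \cite{CLMM}.

\begin{theorem}\label{Courant}
Let $B$ be a geodesic ball of radius $r<r_0(M,g)$, and let $\frac12B$ be the concentric ball of radius $r/2$. At most
$$C_1\frac{\Vol_g(B)}{\Vol_g(M)}\,k+C_2\,k^{\frac{n-1}{n}}$$
components of $B\setminus Z_{u_k}$ meet $\frac12B$. The constants $C_1,C_2$ depend only on $(M,g)$.
\end{theorem}

The question goes back to Donnelly and Fefferman \cite{DF90}. They proposed to attack it through growth estimates for eigenfunctions, and obtained a bound polynomial in $k$. Their exponent was lowered in \cite{CM91,L93,HL11}, and Mangoubi \cite{M} found nearly sharp volume bounds for analytic metrics and for surfaces. Examples on the torus and the sphere show that both terms in Theorem \ref{Courant} are needed \cite{CLMM}.

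The proof in \cite{CLMM} quotes the Remez type inequality of Logunov and Malinnikova \cite{LM18,LM20}. It then establishes a weak maximum principle in narrow domains, by solving a Dirichlet problem with the help of a cone condition for nodal sets, and deduces a growth lemma of Landis type. This lemma is iterated over dyadic scales to bound the volume of a nodal domain. A second multiscale argument, due to Nazarov, gives the sharp count.

We keep the strategy of Donnelly and Fefferman, but replace these steps by two estimates for one integral. Suppose that an eigenfunction $u$ with eigenvalue $\lambda$ has maximum about $1$ on a ball $B$ of radius $r$, and let $\alpha=c/\sqrt\lambda$. Let $\Omega$ be a component of $B\setminus Z_u$ that meets $\frac12B$ and has volume less than $c\lambda^{-n/2}$. Then
$$\int_B|u|^{-\alpha}\le Cr^n\qquad\text{and}\qquad\int_\Omega|u|^{-\alpha}\ge c\,\alpha^{n-1}r^n .$$
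The components are disjoint, so there are at most $C\alpha^{1-n}$ such $\Omega$. The volume bound follows from the same two estimates by H\"older's inequality.

The first estimate is the Logunov--Malinnikova inequality in integrated form, and we prove it in Section \ref{sec:remez}. The idea of finding a subcube with half the doubling index is taken from \cite{L18,LM18,LM20}. We observe that, thanks to Harnack's inequality, this works however small the index is. Their induction and its base case can then be replaced by a single averaging inequality of Bellman function type.

The second estimate, proved in Section \ref{sec:domar}, adapts the level set argument of Domar \cite{D}. Domar used it for the large values of a subharmonic function, and we run it through the small values. Other uses of his ideas for elliptic equations and eigenfunctions are in \cite{LP,ChM}. A H\"older summation over layers of a different kind appears in the work on nodal and positivity sets in \cite{LPS,W}.

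The only outside results used are the mean value and Harnack inequalities, the monotonicity formula of Garofalo and Lin, and Weyl's bound $\lambda_k\le Ck^{2/n}$.

\medskip
\textbf{Notation.} We assume $n\ge2$, since on a circle the statements are obvious. Fix a finite atlas in which each chart is relatively compact in a larger one. In coordinates, $\Delta_g=|g|^{-1/2}\dv(A\nabla\,\cdot\,)$, where $A=|g|^{1/2}g^{-1}$ is symmetric, uniformly elliptic and Lipschitz. Eigenfunctions are therefore $C^1$. We write $B_r(x)$ or $B_r$ for an open Euclidean ball in coordinates, and $|E|$ for Lebesgue measure. The closed cube with center $x$, side $2s$ and edges parallel to the axes is $Q(x,s)$, and $3Q(x,s)=Q(x,3s)$. The positive constants $c,C$ depend only on $(M,g)$ and may change from line to line. Every positive eigenvalue satisfies $\lambda\ge\lambda_2\ge c$.

As in \cite{CLMM}, Theorem \ref{Courant} is deduced from a statement in terms of the eigenvalue.

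\begin{theorem}\label{main}
Let $u$ be an eigenfunction with eigenvalue $\lambda>0$, and let $B_r\subset B_{2r}$ be concentric balls in a chart. Every component $\Omega$ of $B_{2r}\setminus Z_u$ that meets $B_r$ satisfies
$$|\Omega|\ge c\min\left(\lambda^{-n/2},\ \frac{r^n}{\big(\sqrt\lambda\,\log(\lambda+2)\big)^{n-1}}\right).$$
The number of these components is at most $C\lambda^{n/2}r^n+C\lambda^{\frac{n-1}{2}}$.
\end{theorem}

\begin{remark}
For $\lambda>2$ we have $\log(\lambda+2)\le2\log\lambda$, so this contains \cite[Theorem 1.2]{CLMM}.
\end{remark}

\section{The main tools}
Let $A$ be a symmetric, uniformly elliptic, Lipschitz matrix function on a domain $D\subset\R^d$. Let $h\not\equiv0$ solve $\dv(A\nabla h)=0$ in $D$, and put
$$m(Q)=\max_Q|h|,\qquad m(x,s)=m(Q(x,s)).$$
We use three classical facts. The constants in them, and in the results on $h$ below, depend on $d$ and on the ellipticity and Lipschitz bounds for $A$.

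\smallskip
\noindent\emph{Mean value inequality} \cite[Theorem 8.17]{GT}. If $v\ge0$ is continuous and $\dv(A\nabla v)\ge-\kappa s^{-2}v$ weakly in $B_s(x)$, then, with $C_0=C_0(\kappa)\ge2$,
\begin{equation}\label{eq:mean}
v(x)^2\le\frac{C_0}{|B_s|}\int_{B_s(x)}v^2 .
\end{equation}

\noindent\emph{Harnack's inequality} \cite[Theorem 8.20]{GT}. A solution $w\ge0$ in $Q(y,s)$ satisfies $w\le Cw(y)$ in $Q(y,s/2)$.

\smallskip
\noindent\emph{Monotonicity of the doubling index} \cite{GL}. The function $h$ does not vanish identically on any cube. There is $K\ge3$ such that, if $Q(x,KR)\subset D$ and $0<\rho\le R\le1/K$, then
\begin{equation}\label{eq:mono}
\log\frac{m(x,3\rho)}{m(x,\rho)}\le C\log\frac{m(x,KR)}{m(x,R)}+C .
\end{equation}
The routine passage from the frequency function to this form is recalled in the Appendix.

\subsection{A Remez type inequality in integrated form}\label{sec:remez}
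For a cube $Q$ of side at most $1$ with $3Q\subset D$, define
$$N(Q)=\sup_{q\subset Q}\log\frac{m(3q)}{m(q)},$$
where the supremum is over subcubes. Clearly $N(q)\le N(Q)$ if $q\subset Q$. Put $\gamma=1/(2K)$.

\begin{lemma}\label{le:small}
If $s\le1$ and $|h|\le e^\eta|h(y)|$ in $Q(y,s)\subset D$, then $N(Q(y,\gamma s))\le C_*\eta$.
\end{lemma}

\begin{proof}
Normalize $h(y)=1$, and let $q=Q(x,\rho)\subset Q(y,\gamma s)$. With $R=\gamma s$ we have $y\in Q(x,R)$ and $Q(x,KR)\subset Q(y,s)$. So \eqref{eq:mono} gives $\log(m(3q)/m(q))\le C\eta+C$, which suffices unless $\eta$ is small.

For small $\eta$, apply Harnack's inequality to $e^\eta-h\ge0$. It gives $1-C\eta\le h\le e^\eta$ in $Q(y,s/2)$. This cube contains $3q$, so $\log(m(3q)/m(q))\le C\eta$.
\end{proof}

Fix integers $L\ge2C_*$ and $P\ge3L/\gamma$. Cut a cube $Q$ into $P^d$ equal cubes, and call them the \emph{children} of $Q$.

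\begin{lemma}\label{le:half}
Some child $q$ of $Q$ satisfies $N(q)\le N(Q)/2$.
\end{lemma}

\begin{proof}
Write $Q=Q(x,3s)$ and $\delta=2s/L$. Since $m(x,3s)\le e^{N(Q)}m(x,s)$, one of the $L$ numbers $\rho=s,\ s+\delta,\ \dots,\ 3s-\delta$ satisfies
$$m(x,\rho+\delta)\le e^{N(Q)/L}\,m(x,\rho).$$
Let $y$ be a maximum point of $|h|$ in $Q(x,\rho)$. Then $|h|\le e^{N(Q)/L}|h(y)|$ in $Q(y,\delta)$, so $N(Q(y,\gamma\delta))\le N(Q)/2$ by Lemma \ref{le:small}. A child containing $y$ has side $6s/P\le\gamma\delta$, and therefore lies in $Q(y,\gamma\delta)$.
\end{proof}

\begin{proposition}\label{pr:remez}
There is a constant $T$ such that, if $\alpha>0$ and $T\alpha N(Q)\le1$, then
$$\int_Q|h|^{-\alpha}\le2\,|Q|\,m(Q)^{-\alpha}.$$
\end{proposition}

\begin{proof}
Put $\theta=P^{-d}/2$ and $T=2P/\theta$, and for $q\subset Q$ set
$$F(q)=\big(1+T\alpha N(q)\big)\,m(q)^{-\alpha}.$$
We claim that the average of $F$ over the children of $Q$ is at most $F(Q)$.

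Let $t=T\alpha N(Q)\le1$. If two children $q,q'$ touch, then $q'\subset3q$, so $m(q')\le e^{N(Q)}m(q)$. Any two children are joined by fewer than $P$ such steps. Hence every child satisfies
$$m(q)^{-\alpha}\le e^{\alpha PN(Q)}\,m(Q)^{-\alpha}=e^{\theta t/2}\,m(Q)^{-\alpha}.$$
By Lemma \ref{le:half}, the average of $1+T\alpha N(q)$ over the children is at most
$$1+t-\theta t\le(1+t)(1-\theta t/2)\le(1+t)\,e^{-\theta t/2}.$$
The last two displays prove the claim.

The hypothesis passes to subcubes, so the claim can be iterated. Summing over the cubes $q$ of the $k$-th generation, we get
$$\sum_q|q|\,m(q)^{-\alpha}\le\sum_q|q|\,F(q)\le|Q|\,F(Q)\le2\,|Q|\,m(Q)^{-\alpha}.$$
The left side is the integral of a step function, which increases to $|h|^{-\alpha}$ almost everywhere as $k\to\infty$. Monotone convergence completes the proof.
\end{proof}

Now let $u$ be an eigenfunction with eigenvalue $\lambda>0$. In a chart, its harmonic extension $h(x,t)=u(x)e^{\sqrt\lambda\,t}$ solves an equation of the above type, with $d=n+1$ and with coefficients independent of $\lambda$. The doubling estimate of Donnelly and Fefferman \cite{DF88} says that
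\begin{equation}\label{eq:DF}
N(Q\times I)\le C\sqrt\lambda
\end{equation}
whenever $Q$ is a coordinate cube of side at most $4r_1$ and $I$ is an interval whose length is the side of $Q$. Here $r_1>0$ depends only on $(M,g)$. For $C^1$ metrics, \eqref{eq:DF} is derived from \eqref{eq:mono} in the Appendix.

Since $m(Q\times I)/|h(x,t)|\ge\max_Q|u|/|u(x)|$ for $t\in I$, Proposition \ref{pr:remez} has the following consequence.

\begin{corollary}\label{co:upper}
Let $\alpha_0=c_1/\sqrt\lambda\le1$, where $c_1$ is a small constant. If $Q$ is a coordinate cube of side at most $4r_1$ and $\max_Q|u|=1$, then $\int_Q|u|^{-\alpha_0}\le2|Q|$.
\end{corollary}

\subsection{Level sets in a nodal domain}\label{sec:domar}

\begin{lemma}\label{le:lower}
Let $\Omega$ be a component of $B_{2r}\setminus Z_u$ that meets $B_r$, and suppose that $|u|\le1$ in $\Omega$. Then either $|\Omega|\ge c\lambda^{-n/2}$, or
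\begin{equation}\label{eq:lower}
\int_\Omega|u|^{-\alpha}\ge c\,\alpha^{n-1}r^n\qquad\text{for all }\alpha\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u>0$ in $\Omega$. Let $v=u$ in $\Omega$ and $v=0$ in $B_{2r}\setminus\Omega$. This function is locally Lipschitz, and $\dv(A\nabla v)\ge-\lambda|g|^{1/2}v$ weakly in $B_{2r}$. To see this, test the equation for $u$ with $\varphi\min(1,v/\delta)$, where $0\le\varphi\in C_c^\infty(B_{2r})$, drop the nonnegative term containing $A\nabla v\cdot\nabla v$, and let $\delta\to0$. Thus \eqref{eq:mean} holds for $v$, with a fixed $C_0$, in every ball of radius at most $\lambda^{-1/2}$ inside $B_{2r}$.

Put $b=\sqrt{2C_0}$ and fix $z\in\Omega\cap B_r$. For $j\ge-1$, let $\rho_j$ be the largest $\rho\in[0,r]$ such that $v<b^{-j}$ in the open ball $B_\rho(z)$. The sequence $\rho_j$ is nonincreasing, $\rho_{-1}=r$, and $\rho_j=0$ as soon as $b^{-j}\le v(z)$. So the gaps $s_j=\rho_{j-1}-\rho_j$ satisfy
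$$\sum_{j\ge0}s_j=r .$$
We claim that the layers $E_j=\{b^{-j-1}<v<b^{-j+1}\}\subset\Omega$ satisfy
\begin{equation}\label{eq:layer}
|E_j|\ge c\min(s_j,\lambda^{-1/2})^n .
\end{equation}
We may suppose that $s_j>0$. Then $\rho_j<r$, so there is a point $x$ with $|x-z|\le\rho_j$ and $v(x)\ge b^{-j}$. Let $s=\min(s_j,\lambda^{-1/2})$. The ball $B_s(x)$ lies in $B_{\rho_{j-1}}(z)$, where $v<b^{-j+1}$. By \eqref{eq:mean},
$$b^{-2j}\le C_0\Big(b^{-2j-2}+b^{-2j+2}\,\frac{|E_j|}{|B_s|}\Big).$$
Since $C_0b^{-2}=1/2$, this gives \eqref{eq:layer}.

If some $s_j$ exceeds $\lambda^{-1/2}$, then $|\Omega|\ge c\lambda^{-n/2}$ by \eqref{eq:layer}. Otherwise, \eqref{eq:layer} gives
$$b^{\alpha j}s_j^n\le Cb^{\alpha j}|E_j|\le C\int_{E_j}|u|^{-\alpha}\qquad\text{for all }j\ge0 .$$
No point belongs to more than two layers, so H\"older's inequality yields
$$r^n=\Big(\sum_{j\ge0}s_j\Big)^n\le\Big(\sum_{j\ge0}b^{-\frac{\alpha j}{n-1}}\Big)^{n-1}\sum_{j\ge0}b^{\alpha j}s_j^n\le\frac{C}{\alpha^{n-1}}\int_\Omega|u|^{-\alpha}.\qedhere$$
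\end{proof}

\section{Proof of Theorems \ref{Courant} and \ref{main}}
Suppose first that $r\le r_1$. Normalize $u$ so that $\max|u|=1$ on the cube circumscribed about $B_{2r}$. By Corollary \ref{co:upper},
\begin{equation}\label{eq:upper}
\int_{B_{2r}}|u|^{-\alpha_0}\le Cr^n,\qquad\alpha_0=c_1/\sqrt\lambda .
\end{equation}
Call a component of $B_{2r}\setminus Z_u$ that meets $B_r$ \emph{large} if the first alternative of Lemma \ref{le:lower} holds for it, and \emph{small} otherwise. Small components satisfy \eqref{eq:lower}.

\subsection{The volume of a local nodal domain}
Only a small component $\Omega$ needs an argument. Let $p=1+\log(\lambda+2)$. By \eqref{eq:lower} with $\alpha=\alpha_0/p$, H\"older's inequality and \eqref{eq:upper},
$$c\,(\alpha_0/p)^{n-1}r^n\le\int_\Omega|u|^{-\alpha_0/p}\le|\Omega|^{1-1/p}\,(Cr^n)^{1/p}.$$
Thus $|\Omega|\ge X^{1+\frac1{p-1}}\,r^n$, where $X=c\,(p\sqrt\lambda)^{1-n}$. Since $X\ge(\lambda+2)^{-C}$, we have $X^{\frac1{p-1}}\ge e^{-C}$. Hence $|\Omega|\ge c\,(p\sqrt\lambda)^{1-n}r^n$, as required.

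\subsection{The number of local nodal domains}
The components are disjoint subsets of $B_{2r}$, so at most $C\lambda^{n/2}r^n$ of them are large. Each small one contributes at least $c\,\alpha_0^{n-1}r^n$ to the integral in \eqref{eq:upper}. So at most $C\alpha_0^{1-n}\le C\lambda^{\frac{n-1}{2}}$ of them are small. This proves Theorem \ref{main} for $r\le r_1$.

\subsection{Other balls}
Let $U$ be open and $B_{2\rho}(y)\subset U$. Every component of $U\setminus Z_u$ that meets $B_\rho(y)$ contains a component of $B_{2\rho}(y)\setminus Z_u$ that meets $B_\rho(y)$, and distinct components contain distinct ones.

If $r>r_1$, apply this with $U=B_{2r}$ to a bounded number of balls of radius $r_1/2$ that are centered in $B_r$ and cover it. The charts are bounded, so $r\le Cr_1$, and Theorem \ref{main} follows in full.

In Theorem \ref{Courant} the case $k=1$ is trivial. Choose $r_0$ so that every geodesic ball $B$ of radius $r<r_0$ lies in a chart. Cover $\frac12B$ by a bounded number of coordinate balls of radius $cr$ whose doubles lie in $U=B$. For $k\ge2$, the number of components in question is then at most $C\lambda_k^{n/2}r^n+C\lambda_k^{(n-1)/2}$. It remains to use $r^n\le C\Vol_g(B)$ and $\lambda_k\le Ck^{2/n}$. The last bound holds for a $C^1$ metric by min-max comparison with a smooth one. \qed

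\section{Appendix}
The estimates \eqref{eq:mono} and \eqref{eq:DF} are standard; see \cite[Section 2]{LM20}. We recall their derivations to make clear that Lipschitz coefficients suffice.

\medskip
\textbf{From the frequency function to \eqref{eq:mono}.}
Make an affine change of variables so that $x=0$ and $A(0)=I$, and set
$$H(t)=t^{1-d}\int_{\partial B_t}\frac{A(y)y\cdot y}{|y|^2}\,h^2,\qquad
\beta(t)=\frac{t^{2-d}}{H(t)}\int_{B_t}A\nabla h\cdot\nabla h .$$
The theorem of Garofalo and Lin \cite{GL}, in the form proved in \cite[Section 2.1]{LM20}, states that for bounded $t$
$$tH'(t)/H(t)=2\beta(t)+O(t)\qquad\text{and}\qquad e^{Ct}\beta(t)\text{ is nondecreasing.}$$
Let $s\le t$. The first relation gives $H(s)\le CH(t)$. For a fixed $\tau>1$, integrating $\beta(\sigma s)\le C\beta(\sigma t)$ against $d\sigma/\sigma$ over $(1,\tau)$ gives
$$\log\frac{H(\tau s)}{H(s)}\le C\log\frac{H(\tau t)}{H(t)}+C .$$
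By \eqref{eq:mean} applied to $|h|$, we also have $cH(t)\le\sup_{B_t}h^2\le CH(2t)$. So, in terms of the original cubes, there is a constant $\ell\ge1$ with
$$cH(t/\ell)\le m(x,t)^2\le CH(\ell t).$$
Taking $\tau=3\ell^2$, $s=\rho/\ell$ and $t=\ell R$, we obtain \eqref{eq:mono} with $K=3\ell^4$.

\medskip
\textbf{The Donnelly--Fefferman estimate \eqref{eq:DF}.}
Normalize $\max_M|u|=1$ and put $a(E)=-\log\sup_E|u|\ge0$. For the harmonic extension and the cube $q=Q(x,\rho)\times[t-\rho,t+\rho]$ we have $\log m(q)=\sqrt\lambda\,(t+\rho)-a(Q(x,\rho))$. Hence, for small $R\ge\rho$, \eqref{eq:mono} gives
\begin{equation}\label{eq:app}
a(Q(x,\rho))-a(Q(x,3\rho))\le\log\frac{m(3q)}{m(q)}\le C\big(a(Q(x,R))+\sqrt\lambda\big).
\end{equation}
The choice $R=3\rho$ shows that $a(Q(x,\rho))\le C\big(a(Q(x,3\rho))+\sqrt\lambda\big)$. Applying this a bounded number of times, we find for geodesic balls of a fixed small radius $\varepsilon$ that
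$$a(B^g_\varepsilon(x))\le C\big(a(B^g_{2\varepsilon}(x))+\sqrt\lambda\big)\le C\big(a(B^g_\varepsilon(x'))+\sqrt\lambda\big)\quad\text{if }d_g(x,x')\le\varepsilon .$$
Every point $x$ is joined by a bounded number of such steps to a maximum point $x_*$ of $|u|$, and $a(B^g_\varepsilon(x_*))=0$. Therefore $a(B^g_\varepsilon(x))\le C\sqrt\lambda$ for all $x$. Finally, fix a small $R=2r_1$ and choose $\varepsilon$ so that $B^g_\varepsilon(x)\subset Q(x,R)$. The second inequality in \eqref{eq:app} then gives \eqref{eq:DF}.

\end{document}
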